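\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Training-Free Estimator of the Anomalous Diffusion Exponent with Out-of-Distribution Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anomalous diffusion exponent $\alpha$ is usually the first quantity extracted from a single-particle trajectory. Machine-learning methods infer it well, but can fail without warning when the diffusion model or the type of noise is missing from their training data. Here we prove that, for long trajectories in five broad scaling classes, neither needs to be known. One explicit estimator converges at a power-law rate for all five models of the Anomalous Diffusion Challenge, the mobile-immobile model, the elephant random walk, and superpositions with a dominant component. It tolerates dynamic noise and arbitrarily correlated static noise, and it provides asymptotically valid error bars. For fractional and scaled Brownian motion no method can be less sensitive to unknown noise, up to logarithms. For the superdiffusive elephant random walk the error from $n$ frames is of order $n^{-(\alpha-1)/2}$, which is optimal even when the model is known and noise is absent.
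\end{abstract}

\maketitle

Single particle tracking (SPT) records the positions of an individual tracer at a sequence of times. In crowded or active environments the mean squared displacement (MSD) frequently follows the power law
\begin{equation}
\langle x^2(t)\rangle\sim2K_\alpha t^\alpha
\end{equation}
with $\alpha\ne1$. Very different mechanisms lead to this behavior \cite{MET14}. The five used in the Anomalous Diffusion (AnDi) Challenge \cite{MUN21} are fractional Brownian motion (FBM), scaled Brownian motion (SBM), the continuous-time random walk (CTRW), annealed transient time motion (ATTM), and the L\'evy walk (LW). An experimenter rarely knows which of them, if any, applies.

Machine learning (ML) produced the best results in that competition, and the comparison has since been extended to changing dynamics \cite{MUN25}. Seckler, Szwabi\'nski, and Metzler \cite{SEC23} examined how trained machines respond to data unlike their training set. They used superpositions of models, the mobile-immobile model (MIM), dynamic noise, and the elephant random walk (ERW). Dynamic noise lowered the classification accuracy of their network from 78\% to 53.5\%. On the ERW the mean absolute errors of $\alpha$ lay between 0.246 and 0.348, compared with about 0.25 from merely recognizing superdiffusion, and the predicted uncertainties were unreliable. They concluded that accurate predictions require training on the appropriate model and noise.

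We here show that this requirement can be removed in the limit of long trajectories. After reviewing existing approaches, we construct a feature that is self-averaging even when ergodicity is broken. We then give its rate of convergence, apply it to each of the four tests of \cite{SEC23}, and derive limits that hold for every method. Model definitions and all proofs are in the Supporting Information.

\paragraph*{Existing approaches.}
The slope of the time-averaged MSD yields $\alpha$ for FBM, but indicates normal diffusion for CTRW and SBM whatever the true exponent \cite{MET14}. The ratio $\ln x^2(t)/\ln t$ applies more widely, but the unknown amplitude leaves an error of order $1/\ln t$, and for the LW the limit is not $\alpha$. Decomposition into Joseph, Noah, and Moses exponents gives a model-free numerical procedure for single paths \cite{MEY22}. On the ML side, Feng et al.\ developed networks that recognize out-of-distribution dynamics \cite{FEN24}, with empirical validation.

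Rigorous results concern narrower settings. Second-difference variations apply to Gaussian processes with stationary increments \cite{IST97}, and negative-power variations to stable ones \cite{DAN17}. Wu and Peng treat ergodic, exactly self-similar processes of finite variance through the Lamperti transformation \cite{WU26}. Bercu and Laulin estimate the memory of the ERW efficiently, given the model and every step without noise \cite{BER21}. We know of no earlier estimator with a proven power-law rate across the AnDi models, with or without noise.

\paragraph*{Scaling classes instead of training sets.}
Let $y_0,\ldots,y_n$ be a one-dimensional record. We take $n$ to be a power of two, discarding data if necessary, and put $Y(i/n)=y_i-y_0$. We assume only that, seen on large scales, the record resembles one of the self-similar processes $Z$ in table \ref{tab}. Each satisfies $Z(\lambda\,\cdot)=\lambda^HZ(\cdot)$ in law.

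\begin{table}[h]
\begin{tabular}{c|l|c|c|c|c|l}
\hline\hline
class & $Z(t)$ & range of $H$ & $h$ & $\nu$ & $\gamma$ & examples\\
\hline
F & FBM & $(0,1)$ & $H$ & $1$ & $1/(1+2H)$ & FBM, MIM\\
G & $t^aB(t^{2H-2a})$, $a<H$ & $(0,1)$ & $1/2$ & $1$ & $1/2$ & SBM, diffusive ERW\\
T & $B(E(t))$ & $(0,1/2)$ & $H$ & $2H$ & $\min\{\frac12,\frac{q_0H}{1+(q_0-1)H}\}$ & CTRW, ATTM\\
L & symmetric $1/H$-stable motion & $(1/2,1)$ & $H$ & $1$ & $1/(1+2H)$ & LW\\
P & $t^H$ & $(0,1]$ & & & & superdiffusive ERW\\
\hline\hline
\end{tabular}
\caption{The five scaling classes. Here $B$ is Brownian motion and $E$ is the inverse of an independent $2H$-stable subordinator. When $[0,1]$ is cut into $K$ blocks, about $K^\nu$ of them contain motion, of typical size $K^{-h}$. The exponent $\gamma$ enters Theorem 1, and $q_0\ge2$ is a fixed parameter of the estimator.}
\label{tab}
\end{table}

We write $A_n=O_P(a_n)$ when $A_n/a_n$ is bounded in probability as $n\to\infty$. A record belongs to a class with \emph{distortion} $\eps_n$ if it can be realized together with a copy of $Z$ and an amplitude $b_n\ne0$ such that
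\begin{equation}
\max_{0\le i\le n}\left|Y(i/n)/b_n-Z(i/n)\right|=O_P(\eps_n).
\label{dist}
\end{equation}
In class L we require this only at the times $j/(4K)$, for powers of two $K\le\min\{1/\eps_n,n/4\}$. The amplitude may be random, and the deviation in (\ref{dist}) may depend on $Z$ in any way. It comprises both the microscopic details of the motion and all measurement errors.

The target is $\alpha=2H$, except in class L. There it is $\alpha=3-1/H$, the MSD exponent of the corresponding LW \cite{ZAB15}.

\paragraph*{A self-averaging feature.}
For an order $q>0$ and a power of two $K\le n/4$, define
\begin{equation}
D_j=Y\Big(\frac jK\Big)-2Y\Big(\frac{2j-1}{2K}\Big)+Y\Big(\frac{j-1}K\Big),\qquad
S_r[Y]=\sum_{j=1}^K\Big(\frac jK\Big)^q|D_j|^r.
\end{equation}
From two of these sums we form a length, an effective number of blocks, and an exponent,
\begin{equation}
R_K[Y]=\left(\frac{S_{2q}[Y]}{S_q[Y]}\right)^{1/q},\qquad
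N_K=\frac{S_q[Y]^2}{S_{2q}[Y]},\qquad
\hat H_K=\log_2\frac{R_K[Y]}{R_K[Y(\cdot/2)]}.
\label{feature}
\end{equation}
Thus $\hat H_K$ compares the whole record with its first half, each cut into the same number of blocks.

Two cancellations make this work. For trapped motion every time average is proportional to a random internal clock \cite{HE08,SHA26}. This factor is common to $S_q$ and $S_{2q}$ and drops out of $R_K$. What remains depends on $K$ in a model-specific way, and this dependence drops out of $\hat H_K$ because lag and window are dilated together. A window proportional to the lag was proposed by Kim for the mean time-averaged MSD \cite{KIM14}. Ensemble moment ratios were used in \cite{TEJ10}, and second differences in \cite{IST97}.

To choose $q$ and $K$ from the data, let $\ell=\lceil\log_2n/\ln\ln n\rceil$, $M=2^\ell$, and $\|Y\|=\max_{j\le M}|Y(j/M)|$. Two auxiliary features measure the departure from a pure power law and the largest jump,
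\begin{equation}
\Phi=\max_{0\le k\le\ell-2}\frac{|Y(2^{-k})Y(2^{-k-2})-Y(2^{-k-1})^2|}{\|Y\|^2},\qquad
J=\max_{1\le j\le M}\frac{|Y(\frac jM)-Y(\frac{j-1}M)|}{\|Y\|}.
\end{equation}
Fix any $q_0\ge2$. The estimator proceeds as follows.
\begin{enumerate}
\item If $\Phi\le1/\ln M$, report class P with $\hat H=\log_2|Y(1)/Y(1/2)|$ and $\hat\alpha=2\hat H$, and stop.
\item If $J>1/\ln M$, report class L and set $q=1/4$. Otherwise set $q=q_0$.
\item For $K=M,2M,4M,\ldots,n/4$ form the intervals $I_K$ with endpoints $\hat H_K\pm\ln n/\sqrt{N_K}$. Let $\hat H$ be the midpoint of the last nonempty intersection $I_M\cap I_{2M}\cap\cdots\cap I_K$.
\item Return $\hat\alpha=3-1/\hat H$ if class L was reported. Otherwise return $\hat\alpha=2\hat H$, and report F, G, or T according to which of $(\hat H,1)$, $(1/2,1)$, $(\hat H,2\hat H)$ is nearest to
\begin{equation}
(\hat h,\hat\nu)=\left(\frac{\ln(\|Y\|/R_M[Y])}{\ln M},\frac{\ln N_M}{\ln M}\right).
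\end{equation}
\end{enumerate}
An undefined interval is taken to be the real line, an undefined $\hat\alpha$ is set to 1, and $\hat\alpha$ is clipped to $[0,2]$. Step 3 is the intersection form of Lepskii's method \cite{LEP91,GOL97}. The procedure takes $O(n)$ operations and is told neither the class, the amplitude, nor the distortion.

\paragraph*{Convergence and uncertainties.}
Our main result covers the exponent, its error bar, and the class.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let a record belong to one of the five classes with distortion $\eps_n\le n^{-\delta}$ for some $\delta>0$.}

\textit{(a) In class P, $\hat\alpha-\alpha=O_P(\eps_n)$. In the other classes,}
\begin{equation}
\hat\alpha-\alpha=O_P\left([\eps_n^\gamma+n^{-\nu/2}]\ln n\right).
\label{rate}
\end{equation}

\textit{(b) The interval $I_M$, or $\hat H\pm1/M$ when the procedure stops at step 1, contains $H$ with probability tending to one. Its length tends to zero in probability.}

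\textit{(c) If $H\ne1/2$, the reported class is correct with probability tending to one.}
\medskip

Since $\hat\alpha$ is bounded, its mean absolute error also tends to zero. In class T one has $\gamma=1/2$ as soon as $q_0\ge2/\alpha-1$. Part (b) excludes, for long records, the false confidence seen in \cite{SEC23}. These error bars are conservative and are not tuned to a prescribed confidence level.

\paragraph*{Unseen models and dynamic noise.}
We describe the measurement of a process $X$ at a fixed frame spacing $\Delta$ by
\begin{equation}
y_i=\int X(i\Delta-s)\,\lambda_i(ds)+\zeta_i.
\label{camera}
\end{equation}
The exposure profiles $\lambda_i$ are arbitrary probability measures on $[0,\min\{\tau_e,i\Delta\}]$. The static errors $\zeta_i$ may be non-Gaussian, correlated, and dependent on $X$. Equation (\ref{camera}) includes the subsampling and both noise types of \cite{SEC23}.

\medskip
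\noindent\textbf{Theorem 2.} \textit{Let $X$ be FBM or SBM with $0<\alpha<2$, CTRW or ATTM with $0<\alpha<1$, an LW with $1<\alpha<2$, the MIM, or the ERW with memory $p\in(0,1]$, $p\ne3/4$. Put $H=\alpha/2$, or $H=1/(3-\alpha)$ for the LW. Suppose that for some $\delta>0$}
\begin{equation}
\tau_e\le n^{1-\delta},\qquad\max_{i\le n}|\zeta_i|=O_P(n^{H-\delta}).
\label{noise}
\end{equation}
\textit{Then the record belongs to the class listed in table \ref{tab}, with distortion $n^{-c}$ for some $c>0$. Hence Theorem 1 applies, and $\hat\alpha-\alpha=O_P(n^{-c'})$ for some $c'>0$.}

\textit{The same holds, with the class and exponent of $X_1$, for a superposition $\beta X_1+(1-\beta)X_2$ of two such models with $\beta\ne0$ and $H_1>H_2$.}

\textit{For bounded $\tau_e$ and centered Gaussian $\zeta_i$ of bounded variance,}
\begin{equation}
\hat\alpha-\alpha=
\begin{cases}
O_P\big(n^{-\alpha/(2+2\alpha)}\ln^{3/2}n\big), & \text{FBM},\\
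O_P\big(n^{-\min\{\alpha,1\}/4}\ln^{3/2}n\big), & \text{SBM},\\
O_P\big(n^{-(\alpha-1)/2}\big), & \text{ERW with }p>3/4.
\end{cases}
\label{explicit}
\end{equation}
\medskip

Condition (\ref{noise}) only asks that the exposure and the static error be smaller, by some power of $n$, than the duration and the extent of the whole trajectory. The noise may greatly exceed the displacement per frame. In particular CTRW and LW, whose identification suffered most from dynamic noise in \cite{SEC23}, are assigned to their correct classes.

\paragraph*{Limits for all methods.}
One may ask whether a machine trained on the correct model could converge faster. The following bounds apply to any function of the data.

\medskip
\noindent\textbf{Theorem 3.} \textit{(a) Consider either FBM or SBM. Fix $H\in(0,1)$ and $\delta>0$, and let $n^{-h}\le\eps_n\le n^{-\delta}$. There is $c>0$ such that, for all large $n$, there are two records of this model whose laws differ by at most $1/3$ in total variation. The first is noise-free with exponent $H$. The second has an exponent $H_n\to H$ with}
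\begin{equation}
H_n-H\ge c\,\eps_n^\gamma/\ln n,
\end{equation}
\textit{and its deviation in (\ref{dist}) never exceeds $\eps_n$.}

\textit{(b) Fix $1<\alpha<2$. For small $c>0$ and all large $n$, the laws of the complete, noise-free ERWs on $[0,n\Delta]$ with exponents $\alpha$ and $\alpha+cn^{-(\alpha-1)/2}$ differ by at most $1/3$ in total variation.}

\textit{In each case every estimator errs by at least half the gap, with probability at least $1/3$, for one of the two records.}
\medskip

For these three models our upper bounds are locally uniform in the exponent. Equation (\ref{rate}) is therefore the minimax rate for FBM and SBM in this range of $\eps_n$, up to a factor $\ln^2n$. The ERW rate in (\ref{explicit}) is minimax without any such factor. It equals the rate obtained in \cite{BER21} from full knowledge of the model and the path.

The lower bound (a) uses noise that is correlated with the motion, as dynamic noise is. If the noise law is known, faster rates are possible.

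Part (a) also explains why the length of $I_M$ decays more slowly than any power of $n$. Suppose an error bar had length $O_P(n^{-\theta})$ and coverage tending to one on noise-free FBM. Choose $\eps_n=n^{-\delta}$ with $\delta<\min\{h,\theta/\gamma\}$. The bar then misses $H_n$ with probability tending to one on the first record. It therefore misses $H_n$ with probability at least $2/3-o(1)$ on the second, where $H_n$ is the truth. Without a bound on the noise, any method with such narrow error bars must be overconfident somewhere.

\paragraph*{Outlook.}
For long trajectories the failures reported in \cite{SEC23} can be avoided without retraining. A single estimator recovers the exponent under unseen models, superpositions, and dynamic noise. For FBM and SBM under unknown noise, and for the superdiffusive ERW, knowing the model cannot improve its rate by more than logarithms.

These results are asymptotic. We have performed no simulations and do not claim to outperform trained networks on records of 100 frames. The thresholds were chosen to keep the proofs simple, and the powers $c'$ for CTRW, ATTM, LW, MIM, and the diffusive ERW are not optimized. We do not treat the ballistic LW, marginal cases with logarithmic corrections, or superpositions with $H_1=H_2$. CTRW and ATTM share a scaling limit and are not told apart.

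The quantities $\hat H_K$, $N_K$, $\Phi$, and $J$ are inexpensive and have a direct physical meaning. Adding them to feature-based machines may be a way to combine accuracy on short records with the guarantees obtained here for long ones.

\section*{Supporting Information}

Appendix A defines the models. Appendix B establishes self-averaging, and Appendices C to E prove Theorems 1 to 3. The letters $c$ and $C$ denote positive constants independent of $n$ and $K$, which may change from line to line. We write $u\asymp v$ for $cv\le u\le Cv$, and $\langle\cdot\rangle$ for expectation.

\appendix

\section{Diffusion models}

All processes start at the origin. We say that a variable $\tau\ge0$ has a \emph{regular tail} of index $\sigma$ if $P(\tau>t)=At^{-\sigma}[1+O(t^{-\theta})]$ as $t\to\infty$, for some $A,\theta>0$.

\paragraph*{FBM and SBM.}
Up to an amplitude, FBM is the centered Gaussian process with $\langle[X(t)-X(s)]^2\rangle=|t-s|^\alpha$, and SBM is $B(t^\alpha)$.

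\paragraph*{CTRW.}
Independent, identically distributed (i.i.d.) centered Gaussian jumps are separated by i.i.d.\ waiting times, independent of the jumps, with a regular tail of index $\alpha<1$.

\paragraph*{ATTM.}
The particle diffuses with i.i.d.\ diffusivities $D$ of density $\sigma D^{\sigma-1}$ on $(0,1]$, each kept for the time $D^{-\sigma'}$. Here $0<\sigma<\sigma'<\sigma+1$ and $\alpha=\sigma/\sigma'$ \cite{MAS14}. The durations have the regular tail $t^{-\alpha}$.

\paragraph*{LW.}
The particle performs runs of unit speed with independent symmetric signs. The run times are i.i.d.\ with a regular tail of index $\sigma=3-\alpha\in(1,2)$ \cite{ZAB15}.

\paragraph*{MIM.}
An independent two-state Markov chain with positive rates switches Brownian motion on and off \cite{DOE22}. At long times $\alpha=1$.

\paragraph*{ERW.}
The first step is $\pm1$ with equal probabilities. Every later step copies a uniformly chosen earlier step with probability $p$ and reverses it otherwise. With $x_k$ the position after $k$ steps, $X(t)=x_{\lfloor t\rfloor}$. For $p\ne3/4$ one has $\langle x_k^2\rangle\asymp k^\alpha$ with $\alpha=\max\{1,4p-2\}$ \cite{SCH04}.

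\section{Self-averaging of the moment ratio}

\noindent\textbf{Lemma.} \textit{Let $Z$ be in class F, G, or T with $q\ge2$, or in class L with $q=1/4$. There is a random variable $W>0$, not depending on $K$ or $r$, such that for $r\in\{q,2q\}$}
\begin{equation}
S_r[Z]=\mu_r(K)\,(W+\xi_{r,K}),\qquad
\langle\xi_{r,K}^2\rangle\le CK^{-\nu},\qquad
\langle S_{r-1}[Z]\rangle\le CK^{\nu-(r-1)h},
\label{SA}
\end{equation}
\textit{where $\mu_r(K)\asymp K^{\nu-rh}$ is deterministic.}
\medskip

To prove this, put $w_j=(j/K)^q$ and $d_j=K^HD_j$, where $D_j$ is computed from $Z$. The $d_j$ are the second differences on the unit blocks $[j-1,j]$ of $K^HZ(\cdot/K)$, which is again a copy of $Z$. In classes F, G, and L we take $W=1$ and $\mu_r=\langle S_r\rangle$.

\subsection{Classes F and G}

We claim that
\begin{equation}
\langle d_j^2\rangle\asymp j^{2H-2h},\qquad
\sum_{i,j\le K}\mathrm{corr}(d_i,d_j)^2\le CK.
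\label{gauss}
\end{equation}
For FBM the $d_j$ are stationary with variance $2^{2-2H}-1>0$. Their covariance is a fourth difference of $|t|^{2H}$ and hence is $O(|i-j|^{2H-4})$. This gives (\ref{gauss}).

In class G write the process as $t^aV(t)$, with $V(t)=B(t^{2H-2a})$. For $j\ge2$,
\begin{equation}
d_j=a_jV(j-1)+\big[j^a-2(j-\tfrac12)^a\big]\big[V(j-\tfrac12)-V(j-1)\big]+j^a\big[V(j)-V(j-\tfrac12)\big],
\end{equation}
where $a_j=j^a-2(j-\frac12)^a+(j-1)^a=O(j^{a-2})$. The three terms are independent, with variances $O(j^{2H-4})$, $O(j^{2H-1})$, and $\asymp j^{2H-1}$. Also $\langle d_1^2\rangle>0$. Only the first term is correlated with $d_i$ for $i<j$, so $|\mathrm{corr}(d_i,d_j)|\le Cj^{-3/2}$. This again gives (\ref{gauss}).

For fixed $s\in[0,2q]$ it follows that
\begin{equation}
w_j\langle|D_j|^s\rangle\asymp K^{-sh}(j/K)^{q+s(H-h)}.
\end{equation}
The last exponent is nonnegative because $H-h>-1/2$. Hence $\langle S_s\rangle\asymp K^{1-sh}$, and each summand of $S_r$ has standard deviation at most $CK^{-rh}$.

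If $f$ is even and $u,v$ are jointly standard normal with correlation $\rho$, the Hermite expansion of $f$ gives $|\mathrm{Cov}(f(u),f(v))|\le\rho^2\,\mathrm{Var}f(u)$. With (\ref{gauss}) this yields $\mathrm{Var}\,S_r\le CK^{1-2rh}$, which proves (\ref{SA}).

\subsection{Class L}

The $d_j$ are i.i.d.\ symmetric stable variables of index $1/H>1$, with a bounded density. Thus $\langle|d_j|^s\rangle<\infty$ for $-1<s\le1$, a range that contains $r-1$, $r$, and $2r$. Independence gives (\ref{SA}).

\subsection{Class T}

Set $W=\int_0^1t^q\,dE(t)$. This is positive because $E$ is continuous with $E(1)>E(0)=0$. Let $\tilde E(t)=K^\nu E(t/K)$ be the rescaled clock and $U$ its $\nu$-stable subordinator.

We use three standard facts \cite{BER96}. The variable $E(1)$ has moments of all orders. By the strong Markov property, clock and particle restart afresh at the first point of the range of $U$ beyond a given level $u$. Finally, the distance from $u$ to that point has the density
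\begin{equation}
p_u(y)=\frac{\sin\pi\nu}{\pi}\,\frac{u^\nu}{y^\nu(u+y)},\qquad y>0.
\label{over}
\end{equation}

Call block $j$ active if it meets the range of $U$. On other blocks both $d_j$ and $e_j=\tilde E(j)-\tilde E(j-1)$ vanish. By (\ref{over}), block $j$ is active with probability at most $Cj^{\nu-1}$. The mean number of active blocks up to $K$ is therefore at most $CK^\nu$.

Let $j_1<j_2<\cdots$ be the active blocks. Let $j_k-1+z_k$, with $z_k\in[0,1)$, be the first point of the range in block $j_k$, and let $\mathcal F_k$ be the history up to that point. Given $\mathcal F_k$, the law of $(d_{j_k},e_{j_k},z_{k+1})$ depends only on $z_k$. All conditional moments of $d_{j_k}$ and $e_{j_k}$ are bounded, since the restarted process runs for at most unit time in the block. This already gives the bound on $\langle S_{r-1}\rangle$.

The variable $z_{k+1}$ is the fractional part of a variable with density $p_{1-z_k}$. This density is decreasing, so $z_{k+1}\le1/2$ with conditional probability at least $1/2$. If $z_k\le1/2$, the density is bounded below on $(0,1)$ by a positive constant. The two-step kernel of the Markov chain $(z_k)$ thus dominates a multiple of Lebesgue measure. By Doeblin's theorem the chain converges to a stationary law geometrically, uniformly in its starting point.

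Let $c_r\in(0,\infty)$ be the ratio of the stationary means of $|d_{j_k}|^r$ and $e_{j_k}$. Put
\begin{equation}
f_k=|d_{j_k}|^r-c_re_{j_k},\qquad
\bar f(z)=\langle f_k\mid z_k=z\rangle,\qquad
g=\sum_{l\ge0}\Pi^l\bar f,
\end{equation}
where $\Pi$ is the transition operator. The function $\bar f$ is bounded with stationary mean zero. Hence $g$ is bounded and $g-\Pi g=\bar f$. It follows that $m_k=f_k+g(z_{k+1})-g(z_k)$ is a martingale difference with bounded conditional variance.

The weights $u_k=w_{j_k}\mathbf 1_{\{j_k\le K\}}$ are $\mathcal F_k$-measurable. They increase within $[0,1]$ and then drop to zero. Summation by parts gives $|\sum_ku_k(f_k-m_k)|\le2\sup|g|$. Therefore
\begin{equation}
\Big\langle\Big(\sum_{j\le K}w_j|d_j|^r-c_r\sum_{j\le K}w_je_j\Big)^2\Big\rangle
\le C+C\Big\langle\sum_ku_k^2\Big\rangle\le CK^\nu.
\end{equation}
Moreover $|\sum_{j\le K}w_je_j-K^\nu W|\le qK^{\nu-1}E(1)$, which has a bounded second moment. This proves (\ref{SA}) with $\mu_r(K)=c_rK^{\nu-rH}$. \hfill$\square$

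\section{Proof of Theorem 1}

The estimator is unchanged when $Y$ is multiplied by a nonzero number, so we set $b_n=1$. Note that $M$ grows faster than every power of $\ln n$ and more slowly than every power of $n$.

\subsection{The two preliminary tests}

In class P, equation (\ref{dist}) gives $\Phi=O_P(\eps_n)$ and $\log_2|Y(1)/Y(1/2)|=H+O_P(\eps_n)$. All claims follow for this class.

In the other classes $\|Y\|-\sup_{[0,1]}|Z|\to0$ in probability, and the supremum is positive and finite. Almost surely there is some $k$ with
\begin{equation}
Z(2^{-k})Z(2^{-k-2})\ne Z(2^{-k-1})^2.
\end{equation}
In classes F, G, and L we may take $k=0$, since the three values have a joint density. In class T, condition on $E$, which is positive for $t>0$ and tends to zero at the origin. Choose $k$ with $E(2^{-k})>E(2^{-k-1})$. Then $Z(2^{-k-2})\ne0$, and $Z(2^{-k})$ has a density given the two earlier values.

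Thus $\Phi$ is bounded away from zero in probability, and the procedure passes step 1 with probability tending to one.

In class L the largest increment of $Z$ on the grid of mesh $1/M$ converges to its largest jump. So $J$ is bounded away from zero in probability.

In classes F, G, and T the paths are H\"older continuous by Kolmogorov's criterion. For G this uses $\langle[Z(t)-Z(s)]^2\rangle\le C|t-s|^{\min\{1,2H\}}$ on $[0,1]$. For T it is applied to $B$ and to $E$, whose increment $E(t)-E(s)$ is stochastically smaller than $(t-s)^\nu E(1)$. In these classes $J=O_P(M^{-c}+\eps_n)$. Step 2 is therefore correct with probability tending to one.

\subsection{Effect of the distortion}

Put $\kappa=h+1/2$ in class L, and $\kappa=h+\max\{\nu/2,(1-\nu/2)/q\}$ otherwise. In all four classes $\gamma=\nu/(2\kappa)$. Let $K_*$ be the largest power of two not exceeding $\min\{\eps_n^{-1/\kappa},n/4\}$. Then $K_*\ge M$ for large $n$, and
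\begin{equation}
e=\max_j\Big|Y\Big(\frac j{4K_*}\Big)-Z\Big(\frac j{4K_*}\Big)\Big|=O_P(K_*^{-\kappa}).
\end{equation}
For $K\le K_*$ the second differences of $Y$ and $Z$ differ by at most $4e$. We use the elementary bounds
\begin{equation}
\big||x+y|^r-|x|^r\big|\le
\begin{cases}
|x|^{r-1}|y|, & 0<r\le1,\\
C(|x|^{r-1}|y|+|y|^r), & r\ge2.
\end{cases}
\end{equation}
With $A_K=K^{(r-1)h-\nu}S_{r-1}[Z]$ they give
\begin{equation}
K^{\nu/2}\,\frac{|S_r[Y]-S_r[Z]|}{\mu_r(K)}\le CeK^{h+\nu/2}A_K+CK^{1-\nu/2}(eK^h)^r,
\label{pert}
\end{equation}
where the last term is absent in class L.

The Lemma gives $\langle A_K\rangle\le C$. Summed over the powers of two $K\le K_*$, the first term is therefore $O_P(K_*^{h+\nu/2-\kappa})=O_P(1)$. The second term is largest at $K_*$. There it is $O_P(1)$ because $r(\kappa-h)\ge1-\nu/2$.

There are at most $\log_2n$ values of $K$, so the Lemma also gives $\langle\max_KK^\nu\xi_{r,K}^2\rangle\le C\ln n$. Altogether,
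\begin{equation}
\left|\frac{S_r[Y]}{\mu_r(K)}-W\right|\le G_nK^{-\nu/2},\qquad G_n=O_P(\sqrt{\ln n}),
\label{unif}
\end{equation}
simultaneously for $r\in\{q,2q\}$ and all powers of two $K\le K_*$.

The process $2^HZ(\cdot/2)$ is another copy of $Z$. After enlarging $G_n$, the bound (\ref{unif}) thus also holds for $Y'=2^HY(\cdot/2)$. It has the same $\mu_r(K)$, with a copy $W'$ in place of $W$. No independence between the two copies is needed.

\subsection{Conclusion}

With probability tending to one, $G_nM^{-\nu/2}\le\min\{W,W'\}/2$. By (\ref{feature}),
\begin{equation}
\hat H_K-H=\frac1q\log_2\frac{S_{2q}[Y]\,S_q[Y']}{S_q[Y]\,S_{2q}[Y']}.
\end{equation}
The factors $\mu_r$, $W$, and $W'$ cancel in this ratio. On the above event we obtain, for all $M\le K\le K_*$,
\begin{equation}
|\hat H_K-H|\le\frac{CG_nK^{-\nu/2}}{\min\{W,W'\}},\qquad N_K\asymp WK^\nu,\qquad R_K[Y]\asymp K^{-h}.
\label{final}
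\end{equation}
Hence $\sqrt{N_K}\,|\hat H_K-H|=O_P(\sqrt{\ln n})$ uniformly in these $K$. With probability tending to one, all of $I_M,\ldots,I_{K_*}$ then contain $H$.

In that case their intersection is nonempty, so $\hat H\in I_{K_*}$ and
\begin{equation}
|\hat H-H|\le\frac{2\ln n}{\sqrt{N_{K_*}}}=O_P\big([\eps_n^\gamma+n^{-\nu/2}]\ln n\big).
\end{equation}
The map from $H$ to $\alpha$ is smooth, which proves (a). The length of $I_M$ is $O_P(M^{-\nu/2}\ln n)$, which proves (b). By (\ref{final}), $(\hat h,\hat\nu)\to(h,\nu)$ in probability. The three candidates in step 4 have distinct limits when $H\ne1/2$, which proves (c). \hfill$\square$

For FBM and SBM the constants in (\ref{gauss}) and in the increment bounds are uniform for $H$ in compact subsets of $(0,1)$. The covariance matrix of $(Z(\frac14),Z(\frac12),Z(1))$ is nonsingular and continuous in $H$. The whole proof is therefore uniform on such sets.

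\section{Proof of Theorem 2}

For every model except the LW we construct a process $Z$ of the stated class, and an amplitude $b\ne0$, such that
\begin{equation}
\sup_{t\le n}|X(t)-bZ(t)|=O_P(n^{H-c}).
\label{approx}
\end{equation}
This suffices. Apply (\ref{approx}) up to time $n\Delta$, take $b_n=b(n\Delta)^H$, and compare the record with the copy $(n\Delta)^{-H}Z(n\Delta\,\cdot)$. By H\"older continuity the exposure adds a distortion $O_P((\tau_e/n)^c)$, and the static noise adds $O_P(n^{-\delta})$.

For FBM and SBM, (\ref{approx}) holds with no error. For the other models the scaling limits are well known \cite{MEE04,ZAB15,BER18,COL17}. What we need in addition is a power-law bound on the error.

\subsection{Two tools}

First, consider i.i.d.\ variables with a finite absolute moment of order $s\in(0,2]$, centered if $s>1$. Their partial sums up to $k$ have maximal modulus $O_P(k^{1/s})$. For $s\le1$ this follows from the subadditivity of $|x|^s$. For $s>1$ it follows from the inequalities of von Bahr and Esseen \cite{BAH65} and of Doob.

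Second, let $\tau$ and $\tau^*$ have regular tails with the same $\sigma$ and $A$, and with a common $\theta$, which we may take below one. Both upper quantile functions equal $(A/u)^{1/\sigma}[1+O(u^{\theta/\sigma})]$ as $u\to0$. Generating both variables from one uniform variable $u$ gives $|\tau-\tau^*|\le Cu^{-(1-\theta)/\sigma}$. Hence
\begin{equation}
\langle|\tau-\tau^*|^s\rangle<\infty\quad\text{for some }s>\sigma.
\label{quant}
\end{equation}
One-sided stable variables, and moduli of symmetric stable variables of index below two, have regular tails \cite{ZOL86}. Their scale can be chosen to match any $A$.

\subsection{CTRW, ATTM, and MIM}

For CTRW and ATTM let $T_k$ be the end of the $k$th waiting period, and let $k(t)$ be the number of periods completed by time $t$. Then $X(t)=B(\mathcal A(t))$, with a clock $\mathcal A$ independent of $B$.

The value $\mathcal A(t)$ lies between the sums of the first $k(t)$ and the first $k(t)+1$ terms of a nonnegative i.i.d.\ sequence. For the CTRW each term is the jump variance. For ATTM it is $2D^{1-\sigma'}$, which has a moment of order above one because $\sigma'-1<\sigma$. Let $\mu$ be the mean of a term.

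Use (\ref{quant}) to couple the waiting times with the unit increments of an $\alpha$-stable subordinator $U$, independent of $B$. Let $E$ be its inverse, and put $k_n=\lceil n^\alpha\ln n\rceil$. Apply the first tool with $\alpha<s\le1$. For small $c$ and $d=n^{1-c}$, we have with probability tending to one
\begin{equation}
\max_{k\le k_n}|T_k-U(k)|\le d,\qquad E(n+d)<k_n.
\end{equation}
On this event $T_{k_n}>n$. The relation $T_{k(t)}\le t<T_{k(t)+1}$ then gives, for all $t\le n$,
\begin{equation}
E(t-d)-1\le k(t)\le E(t+d),
\end{equation}
where $E=0$ at negative times.

Scaling and H\"older continuity of $E$ yield $\sup_{t\le n}|k(t)-E(t)|=O_P(n^{\alpha-c})$. The first tool, applied to the centered clock increments, then yields $\sup_{t\le n}|\mathcal A(t)-\mu E(t)|=O_P(n^{\alpha-c})$. Since $E(n)=O_P(n^\alpha)$, scaling and H\"older continuity of $B$ give
\begin{equation}
\sup_{t\le n}|X(t)-B(\mu E(t))|=O_P(n^{\alpha/2-c}).
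\end{equation}
This is (\ref{approx}) for class T.

For the MIM the clock is proportional to the time spent in the mobile state. The functional central limit theorem for finite Markov chains gives $\sup_{t\le n}|\mathcal A(t)-\mu t|=O_P(\sqrt n)$ with $\mu>0$. The same last step gives (\ref{approx}) with $Z$ a Brownian motion.

\subsection{ERW}

We use the martingale of \cite{BER18,COL17}. Put $a=2p-1>-1$ and
\begin{equation}
\Gamma_k=\prod_{i=1}^{k-1}\Big(1+\frac ai\Big)=\frac{k^a}{\Gamma(1+a)}\,[1+O(1/k)].
\end{equation}
Step $k+1$ has conditional mean $ax_k/k$, so $\mathcal M_k=x_k/\Gamma_k$ is a centered martingale. The increment $\mathcal M_{k+1}-\mathcal M_k$ is bounded by $2/\Gamma_{k+1}$ and has conditional variance $(1-a^2x_k^2/k^2)/\Gamma_{k+1}^2$.

Suppose $a>1/2$. The martingale converges, and Doob's inequality gives $\langle\sup_{l\ge k}|\mathcal M_l-\mathcal M_\infty|^2\rangle\le Ck^{1-2a}$. With $\Lambda=\mathcal M_\infty/\Gamma(1+a)$, the maximum of $|x_l-\Lambda l^a|^2$ over $k\le l<2k$ thus has mean at most $Ck$. Summing over dyadic $k$,
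\begin{equation}
\Big\langle\max_{l\le n}|x_l-\Lambda l^a|^2\Big\rangle\le Cn.
\label{erw}
\end{equation}
For $a<1$ the variable $\Lambda$ has a density \cite[Theorem 1.3]{GUE23}, and for $a=1$ it equals $\pm1$. So $\Lambda\ne0$ almost surely, and (\ref{approx}) holds in class P with $b=\Lambda$ and $H=a$.

These bounds are uniform for $a$ in compact subsets of $(1/2,1)$. The law of each $\mathcal M_k$ is continuous in $a$, so by uniform convergence the law of $\Lambda$ is too. Thus $1/|\Lambda|$ is bounded in probability uniformly on such sets.

Suppose now $a<1/2$. As in \cite{COL17}, we use Skorokhod's embedding \cite[Theorem A.1]{HAL80} to write $\mathcal M_k=B(T_k)$. The increment $T_k-T_{k-1}$ has conditional mean equal to the conditional variance of $\mathcal M_k-\mathcal M_{k-1}$, and second moment at most $C\Gamma_k^{-4}$.

Let $v=\Gamma(1+a)^2/(1-2a)$ and $\theta=\min\{1/2,1/2-a\}$. Split $T_k$ into the sum of its conditional means and a martingale. Using $\langle x_l^2\rangle\le Cl$ and Doob's inequality,
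\begin{equation}
\Big\langle\max_{l\le k}|T_l-vl^{1-2a}|\Big\rangle
\le C\sum_{l\le k}l^{-2a-1}+C\Big(\sum_{l\le k}l^{-4a}\Big)^{1/2}\le Ck^{1-2a-\theta}.
\end{equation}
Markov's inequality and the Borel--Cantelli lemma along dyadic $k$ give $T_k=vk^{1-2a}+O(k^{1-2a-\theta/2})$ almost surely. The Gaussian tail of Brownian oscillations and a second use of Borel--Cantelli give $B(T_k)-B(vk^{1-2a})=O(k^{1/2-a-\theta/5})$. Hence, almost surely,
\begin{equation}
x_k=\frac{k^aB(vk^{1-2a})}{\Gamma(1+a)}+O(k^{1/2-\theta/5}).
\end{equation}
H\"older continuity covers noninteger times. This is (\ref{approx}) in class G with $H=1/2$.

\subsection{LW}

Here $H=1/\sigma$, and we take $\Delta=1$ to ease the notation. Let $T_k$ and $V_k$ be the time and position after $k$ runs, and let $\mu$ be the mean run time. Use (\ref{quant}), with equal signs, to couple the displacements of the runs with the unit increments of a symmetric stable motion $Z$. The differences are symmetric. The first tool gives
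\begin{equation}
\max_{k\le2n/\mu}|V_k-Z(k)|=O_P(n^{1/s}),\qquad
\max_{k\le2n/\mu}|T_k-\mu k|=O_P(n^{1/s'}),
\end{equation}
with $1<s'<\sigma<s\le2$.

Fix $\theta$ with $\max\{1/s',1-\delta\}<\theta<1$. With probability tending to one, the following holds for all $i\le n$. At every time $t$ in exposure $i$, both $k(t)$ and $k(t)+1$ lie within $n^\theta$ of $i/\mu$. Since $X(t)$ lies between $V_{k(t)}$ and $V_{k(t)+1}$,
\begin{equation}
|y_i-Z(i/\mu)|\le O_P(n^{1/s}+n^{H-\delta})+\Omega_i,\qquad
\Omega_i=\sup_{u\ge0,\ |u-i/\mu|\le n^\theta}|Z(u)-Z(i/\mu)|,
\end{equation}
where the first term is uniform in $i$.

L\'evy's maximal inequality and the stable tail give $P(\Omega_i>n^{H-c})\le Cn^{\theta-1+c\sigma}$. With $\eps_n=n^{-c}$, the definition of class L involves at most $4n^c+1$ frames. A union bound proves the claim for any positive $c<\min\{\delta,\,H-1/s,\,(1-\theta)/(1+\sigma)\}$.

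\subsection{Superpositions and explicit rates}

The preceding estimates show that $\sup_{t\le n\Delta}|X(t)|=O_P(n^H)$ for each model. If $H_2<H_1$, the entire contribution of $X_2$ can thus be included in $\zeta_i$, and (\ref{noise}) still holds for some $\delta>0$.

Finally, let $\tau_e$ be bounded and the $\zeta_i$ Gaussian as stated. Then $\max_i|\zeta_i|=O_P(\sqrt{\ln n})$. The exposure errors of FBM and SBM are centered Gaussian, with variances at most $C$ and $C\max\{1,n^{\alpha-1}\}$, respectively. The distortions are therefore $n^{-\alpha/2}\sqrt{\ln n}$ and $n^{-\min\{\alpha,1\}/2}\sqrt{\ln n}$.

For the superdiffusive ERW the exposure error is at most $\tau_e+1$, and (\ref{erw}) gives $\eps_n=n^{-(\alpha-1)/2}$. Theorem 1 now yields (\ref{explicit}). \hfill$\square$

\section{Proof of Theorem 3}

We use Le Cam's two-point method. Perturbing a spectrum on one side of a cutoff is a device known from long-memory estimation \cite{GIR97}.

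For part (a) we construct three centered Gaussian processes on one probability space. The processes $Z_0$ and $Z_1$ follow the model with exponents $H$ and $H_n$, and with amplitudes bounded away from zero. For a small constant $c_0$, the third process will satisfy
\begin{equation}
\Big\langle\max_i|Z_2(i/n)-Z_1(i/n)|\Big\rangle\le Cc_0\eps_n,\qquad
\mathrm{KL}(Z_2\|Z_0)\le Cc_0^2.
\label{two}
\end{equation}
Here KL is the relative entropy of the sampled laws, and $C$ does not depend on $c_0$.

The first record is $Z_0$. The second is $Z_2$ when its deviation from $Z_1$ is within the allowed distortion, and $Z_1$ otherwise. For small $c_0$, Markov's and Pinsker's inequalities bound the total variation distance by $1/6+1/6$.

Below we use that $n\ge2$ centered Gaussian variables of variance at most $s^2$ have mean maximal modulus at most $Cs\sqrt{\ln n}$.

\subsection{FBM}

Put $K=(\sqrt{\ln n}/\eps_n)^{2/(1+2H)}$ and $\eta=c_0K^{-1/2}$. With $\widehat B$ the Fourier transform of a real white noise, define
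\begin{equation}
Z_k(t)=\int\frac{e^{i\omega t}-1}{|\omega|^{H+1/2}}\,\phi_k(\omega)\,\widehat B(d\omega),\qquad
\phi_0=1,\quad\phi_1=\Big(\frac K{|\omega|}\Big)^\eta,\quad\phi_2=\max\{\phi_0,\phi_1\}.
\end{equation}
Then $Z_0$ and $Z_1$ are FBMs, and $H_n=H+\eta$ has the required gap.

The difference $\phi_2-\phi_1$ vanishes for $|\omega|\le K$ and is at most $\eta\ln(|\omega|/K)$ elsewhere. So $Z_2(t)-Z_1(t)$ has variance at most $C\eta^2K^{-2H}$. This gives the first bound in (\ref{two}).

For the second, apply the Gram--Schmidt procedure in $L^2(\mathbb R)$ to the functions $(e^{i\omega t}-1)|\omega|^{-H-1/2}$ at the $n$ positive sampling times. Their inner products are real. Call the resulting functions $g_1,\ldots,g_n$. In the corresponding coordinates the samples of $Z_0$ and $Z_2$ have covariances $\mathbf 1$ and $\mathbf 1+Q$, where $Q_{kl}=\int g_k\bar g_l\,\psi\,d\omega$ and $\psi=\phi_2^2-1\ge0$. As $Q$ is positive semidefinite,
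\begin{equation}
\mathrm{KL}=\tfrac12\big[\mathrm{tr}\,Q-\ln\det(\mathbf 1+Q)\big]\le\tfrac14\mathrm{tr}\,Q^2\le\tfrac14\int\psi^2\sum_k|g_k|^2\,d\omega.
\label{KL}
\end{equation}
The last step is Bessel's inequality.

The sum $\sum_k|g_k(\omega)|^2$ is the maximum of $|g(\omega)|^2$ over unit vectors $g$ in the complex span. For such a vector $|g(\omega)|=|\omega|^{1/2-H}|\hat f(\omega)|$, where $f$ is a step function supported in $[0,1]$. Multiplying $f$ by a fixed smooth cutoff equal to one on $[0,1]$ shows that $\hat f=\hat f*\chi$, for a fixed rapidly decreasing function $\chi$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\hat f(\omega)|^2\le\int|\chi(\omega-u)|^2|u|^{2H-1}du\le C(1+|\omega|)^{2H-1}.
\end{equation}
Thus $\sum_k|g_k|^2$ is at most $C|\omega|^{1-2H}$ for $|\omega|\le1$, and at most $C$ otherwise.

Set $\theta=\frac12\min\{\frac12,1-H\}$. For large $n$ we have $\psi\le C\eta(K/|\omega|)^\theta$ on $|\omega|\le K$, and $\psi=0$ elsewhere. Equation (\ref{KL}) becomes
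\begin{equation}
\mathrm{KL}\le C\eta^2K^{2\theta}\Big[\int_0^1\omega^{1-2H-2\theta}d\omega+\int_1^K\omega^{-2\theta}d\omega\Big]\le C\eta^2K=Cc_0^2.
\end{equation}

\subsection{SBM}

Put $K=\lceil\eps_n^{-1}\ln^{3/2}n\rceil$ and $\eta=c_0K^{-1/2}$, and work in the time $u=t^{2H}\in[0,1]$. Let $Z_0=B(u)$ and $Z_1=\int_0^uv^\eta\,dB(v)$. The latter is SBM with $H_n=H(1+2\eta)$, which has the required gap.

Cut $[0,1]$ into $K$ equal blocks, and let $s_j$ be the mean of $v^\eta$ over block $j$. Obtain $Z_2$ from $B$ by multiplying the increment over block $j$ by $s_j$, while keeping the Brownian bridge inside each block.

The bridges are independent of the increments. Also $0\le1-v^\eta\le\eta\ln(1/v)$, and all $s_j\ge1/2$ for large $n$. Sampling cannot increase relative entropy, so
\begin{equation}
\mathrm{KL}\le\sum_j\Big[\frac{s_j^2-1}2-\ln s_j\Big]\le C\sum_j(1-s_j)^2\le C\eta^2K\int_0^1\ln^2v\,dv\le Cc_0^2.
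\end{equation}

For $u$ in block $j$, the difference $Z_2-Z_1$ is a Wiener integral over blocks $1$ to $j$. On block $i$ with $2\le i<j$, its integrand $s_i-v^\eta$ has modulus at most $\eta/(i-1)$. On blocks $i=1$ and $i=j$ the modulus is at most $(1-v^\eta)+(1-s_i)$. The variance is therefore at most $C\eta^2K^{-1}\ln^2K$. Since $\ln K\le C\ln n$, the first bound in (\ref{two}) follows.

\subsection{ERW}

Let $a=\alpha/2\in(1/2,1)$. Step $k+1$ is positive with conditional probability $(1+ax_k/k)/2$, which is bounded away from zero and one. For small $\eta$, the chain rule for the relative entropy between the parameters $a$ and $a+\eta$ gives
\begin{equation}
\mathrm{KL}\le C\eta^2\sum_{k<n\Delta}\frac{\langle x_k^2\rangle}{k^2}\le C\eta^2n^{\alpha-1}.
\end{equation}
Taking $\eta=c_0n^{-(\alpha-1)/2}$ and applying Pinsker's inequality proves (b).

In all three cases an estimator defines a test by selecting the nearer of the two exponents. The two error probabilities of any test sum to at least one minus the total variation distance, hence to at least $2/3$. One of them is thus at least $1/3$. \hfill$\square$

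\end{document}
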